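\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Bcom}{B_{\mathrm{com}}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Gritschacher's theorem on\\ commutative complex $K$-theory}
\author{Claude}
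\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gritschacher proved that the ring spectrum built from commuting unitary matrices is the commutative $ku$-algebra $ku\wedge BU(1)_+$. We give a direct proof. The ring spectrum and the comparison map are defined by formulas, and one explicit homotopy shows that the map is an equivalence. Apart from textbook topology, the only input is Segal's delooping and group completion theorem, which is already needed to set up $ku$.
\end{abstract}

\tableofcontents

\section{Introduction and results}

Commuting $k$-tuples in a topological group $G$ are the same as homomorphisms $\Z^k\to G$. They form a simplicial subspace of the nerve of $G$, whose realisation
\[
\Bcom G=|k\mapsto \Hom(\Z^k,G)|
\]
was introduced by Adem, Cohen and Torres-Giese \cite{ACT}. The group $G$ acts on it by conjugation, and $\Bcom G\sslash G$ denotes the Borel construction. For $U=\bigcup_n U(n)$, the space $\Bcom U$ represents the commutative $K$-theory of Adem and G\'omez \cite{AG,AGLT}.

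The purpose of this note is to simplify the proof of the following theorem of Gritschacher \cite[Thm.~2.11]{Gri18}. We include in the statement the geometric meaning of the ring structure and of the equivalence.

\begin{maintheorem}
There exists a commutative $ku$-algebra $E$ with the following properties.
\begin{enumerate}
\item[(i)] $\Omega^\infty E\simeq \Z\times \Bcom U\sslash U$, with addition and multiplication induced by direct sum and tensor product.
\item[(ii)] The inclusion of line bundles $BU(1)\to\{1\}\times \Bcom U\sslash U$ extends to a stable equivalence of commutative $ku$-algebras $ku\wedge BU(1)_+\to E$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{Gri18} rests on Lawson's Bott cofibre sequence in deformation $K$-theory \cite{Law09}, which is combined with the Dold--Thom theorem and Bott periodicity. It also uses the rigidification of $E_\infty$-ring spectra from \cite{Law06} and an equivariant cofibration theorem for spaces of commuting elements.

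The shortest earlier argument known to us is that of Gritschacher and Hausmann \cite{GH}; see also Okay \cite{Okay}. They prove $\Bcom U\simeq\Omega^\infty(ku\wedge BU(1))$, and do so equivariantly for complex conjugation. Their first step, which extends an observation of Harris \cite{Harris}, identifies commuting matrices with configurations in Segal's model for $K$-homology \cite{Seg77}. Their second step passes from configurations to the smash product by quoting general theory. It uses the theorem that assembly maps of continuous functors are stable equivalences \cite[Prop.~3.6]{Blu}, and the theory of cofibrant special $\Gamma$-spaces and their prolongations \cite[App.~B]{Sch}.

We keep their first step and replace the second by a formula. A point in the $q$-th space of $E$ is a configuration of particles in $\R^q\times BU(1)$, and $ku\wedge BU(1)_+$ corresponds to the configurations whose particles all have the same coordinate in $BU(1)$. By compactness we may suppose that these coordinates $x_i$ lie in a finite complex $X\subset\R^d$, with a neighbourhood retraction $r$. Suspending $d$ times gives every particle the same new coordinate $v\in\R^d$. We send to infinity the particles for which $x_i$ is far from $v$, and slide the remaining $x_i$ to $r(v)$. Now they all agree, and this is the proof of (ii). It needs no cofibre sequence, connectivity estimate or cell induction.

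For (i) we give $BU(1)$ a disjoint basepoint, as is done for tori in \cite[\S2]{Gri26}. The relevant $\Gamma$-space is then a disjoint union of Borel constructions, and the hypotheses of Segal's theorem can be read off. This dispenses with the properness arguments of \cite{Gri18} and the cofibrancy arguments of \cite{GH}. The final telescope argument is the usual one, as in \cite{Gri18}.

Two further debts should be recorded. The strictly commutative product, defined with symmetric algebras, is taken from Schwede \cite[\S6.3]{Sch}. Our homotopy is modelled on the classical proof of Spanier--Whitehead duality for neighbourhood retracts \cite{DP}, and the statement that it proves, Proposition \ref{prop:assembly}, is a case of the known assembly theorem (\cite[Lemma~4.1]{BF}, \cite[Prop.~17.6]{MMSS}, \cite{Blu}). Our contribution is the direct proof of this statement, and the resulting route to the full multiplicative theorem.

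\paragraph{Outline.} Sections \ref{sec:conf} and \ref{sec:ring} define $E$ and the comparison map. Section \ref{sec:comparison} shows that this map is an equivalence. Section \ref{sec:loop} identifies $\Omega^\infty E$ and concludes.

\section{The spectrum of commuting matrices}

We work with compactly generated spaces. Thus products of quotient maps are quotient maps, and geometric realisation preserves colimits and finite products. Ring spectra are orthogonal ring spectra \cite{MMSS}, and a stable equivalence is a map inducing isomorphisms on homotopy groups. We write $\mathbf m^+=\{0,1,\dots,m\}$, based at $0$.

\subsection{Configurations of subspaces}\label{sec:conf}

Let $\UU$ be a complex inner product space of at most countable dimension, topologised as the union of its finite dimensional subspaces. Let $\St_n(\UU)$ be its space of orthonormal $n$-frames. For $\underline n=(n_1,\dots,n_m)$ put $n=\sum n_i$ and $U(\underline n)=\prod U(n_i)$. Then
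\[
G_m(\UU)=\coprod_{\underline n}\St_n(\UU)/U(\underline n)
\]
is the space of $m$-tuples of pairwise orthogonal finite dimensional subspaces of $\UU$.

\begin{definition}[Segal \cite{Seg77}]
For a based space $Y$, let $C_\UU(Y)$ be the coend of $G_m(\UU)\times Y^m$ over the finite based sets $\mathbf m^+$. Explicitly, write the points of $\coprod_m G_m(\UU)\times Y^m$ as formal sums $\sum_i W_i[y_i]$. Then $C_\UU(Y)$ is the quotient space in which the order of the terms is ignored and
\[
0[y]=0,\qquad W[\ast]=0,\qquad W[y]+W'[y]=(W\oplus W')[y].
\]
Its basepoint is the empty sum.
\end{definition}

So a point of $C_\UU(Y)$ is a finite subset of $Y\setminus\{\ast\}$ labelled by pairwise orthogonal non-zero subspaces. The construction is functorial for based maps of $Y$ and isometric embeddings of $\UU$.

\begin{lemma}\label{lem:formal}\leavevmode
\begin{enumerate}
\item[(a)] The functor $C_\UU$ preserves based homotopies. An isometric embedding $\UU\to\UU'$ of infinite dimensional spaces induces a homotopy equivalence $C_\UU(Y)\to C_{\UU'}(Y)$.
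\item[(b)] For a simplicial based space $Y_\ast$ there is a natural homeomorphism $C_\UU(|Y_\ast|)\cong|C_\UU(Y_\ast)|$.
\item[(c)] Let $\UU$ be the union of finite dimensional subspaces $\UU_1\subset\UU_2\subset\cdots$, and let the CW complex $Y$ be the union of finite subcomplexes $Y_1\subset Y_2\subset\cdots$. Then the spaces $C_{\UU_j}(Y_j)$ are compact Hausdorff, and $C_\UU(Y)$ is their colimit along closed inclusions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply a homotopy to all the $y_i$, or a path of embeddings to all the $W_i$. The space of isometric embeddings $\UU\to\UU'$ is contractible and contains an isomorphism.

(b) We have $G_m(\UU)\times|Y_\ast|^m\cong|G_m(\UU)\times Y_\ast^m|$, and realisation preserves coends.

(c) The space $C_{\UU_j}(Y_j)$ is the image of the compact space $G_m(\UU_j)\times Y_j^m$ for $m=\dim\UU_j$. Its points are separated by the continuous maps $\sum W_i[y_i]\mapsto\sum f(y_i)P_{W_i}$, where $f\colon (Y_j,\ast)\to(\R,0)$ is continuous and $P_W$ is the orthogonal projection onto $W$. So it is compact Hausdorff, and the injections between successive stages are closed. Finally, sequential colimits commute with finite products and coends.
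\end{proof}

\subsection{The ring spectrum $E$}\label{sec:ring}

For a finite dimensional real inner product space $V$, let $\Sym V$ be the symmetric algebra of $V\otimes\CC$. Give it the Fock inner product, for which the monomials $e^\alpha/\sqrt{\alpha!}$ in any orthonormal basis of $V$ are orthonormal. Multiplication is then an isometric isomorphism $\Sym V\otimes\Sym V'\cong\Sym(V\oplus V')$.

For a space $X$ define an orthogonal spectrum $K_X$ by
\[
K_X(V)=C_{\Sym V}(S^V\wedge X_+).
\]
The group $O(V)$ acts on both $\Sym V$ and $S^V$. The structure maps $K_X(V)\wedge S^{V'}\to K_X(V\oplus V')$ use the inclusion $\Sym V\subset\Sym(V\oplus V')$ and are given by
\begin{equation}\label{eq:structure}
\Big(\sum_i W_i[p_i,x_i]\Big)\wedge v\longmapsto\sum_i W_i[p_i,v,x_i].
\end{equation}
If $X$ is an abelian topological group, define products $K_X(V)\wedge K_X(V')\to K_X(V\oplus V')$ by
\begin{equation}\label{eq:product}
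\Big(\sum_i W_i[p_i,x_i]\Big)\cdot\Big(\sum_j W'_j[p'_j,x'_j]\Big)=\sum_{i,j}(W_i\otimes W'_j)[p_i,p'_j,x_ix'_j],
\end{equation}
and units $S^V\to K_X(V)$ by $v\mapsto\CC[v,1]$, where $\CC\subset\Sym V$ is the line of constants. The product is associative, commutative and unital because the products of symmetric algebras, of spheres and of $X$ are. So $K_X$ is a commutative ring spectrum. For the trivial group it is the standard model of the ring spectrum $ku$ \cite[Construction~6.3.9]{Sch}.

For any space $X$ there is a natural map of spectra
\begin{equation}\label{eq:assembly}
a\colon ku\wedge X_+\longrightarrow K_X,\qquad \Big(\sum_i W_i[p_i]\Big)\wedge x\longmapsto\sum_i W_i[p_i,x].
\end{equation}
If $X$ is an abelian topological group, then $\{1\}\subset X$ makes both sides commutative $ku$-algebras, and \eqref{eq:product} shows that $a$ is a map of such.

Let $B=BU(1)=|k\mapsto U(1)^k|$. This is an abelian topological group. It is also a CW complex with one cell $(U(1)\setminus\{1\})^k\times\operatorname{int}\Delta^k$ in each even dimension $2k$.

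\begin{definition}
Let $E$ be the commutative $ku$-algebra $K_B$.
\end{definition}

\subsection{The comparison with $ku\wedge BU(1)_+$}\label{sec:comparison}

Let $X$ be a non-empty finite CW complex. It embeds in some $\R^d$ as a retract of a neighbourhood \cite[Cor.~A.10]{Hat}. After rescaling, we have a retraction
\[
r\colon N=\{v\in\R^d\mid\dist(v,X)\le1\}\longrightarrow X.
\]
For $0\le t\le1$ define a based self-map $c_t$ of $S^d=\R^d\cup\{\infty\}$ by $c_t(v)=v/(1-t|v|)$ if $t|v|<1$, and $c_t(v)=\infty$ otherwise. This is a homotopy from the identity to a map $c=c_1$ which sends every $v$ with $|v|\ge1$ to $\infty$.

\begin{lemma}\label{lem:homotopy}
The identity of $S^d\wedge X_+$ is based homotopic to the map
\[
h(v,x)=\begin{cases}\big(c(v-x),\,r(v)\big)&\text{if }|v-x|\le1,\\ \ast&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Perform in turn the homotopies
\[
\big(c_t(v-tx),\,x\big)\qquad\text{and}\qquad\big(c(v-x),\,r(x+t(v-x))\big),\qquad 0\le t\le1.
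\]
The first is continuous at $v=\infty$ because $X$ is bounded and $|c_t(w)|\ge|w|$. The second is defined for $|v-x|\le1$, since then $x+t(v-x)\in N$. It takes the value $\ast$ when $|v-x|=1$, so it extends continuously by $\ast$.
\end{proof}

The point is that the second coordinate of $h$ does not depend on $x$.

\begin{proposition}\label{prop:assembly}
The map $a\colon ku\wedge X_+\to K_X$ is a stable equivalence if $X$ is a finite CW complex, and also if $X=B$.
\end{proposition}

\begin{proof}
Let $X\subset\R^d$ be finite, as above. Write $A_q=ku(\R^q)\wedge X_+$ and $K_q=K_X(\R^q)$. A based self-map $g$ of $S^d\wedge X_+$ can be inserted into the $d$-fold structure maps of both spectra. Let $\alpha_g$ be the composite
\[
A_q\wedge S^d\cong ku(\R^q)\wedge S^d\wedge X_+\xrightarrow{1\wedge g}ku(\R^q)\wedge S^d\wedge X_+\longrightarrow A_{q+d},
\]
where the last arrow is given by the structure map of $ku$, and let
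\[
\kappa_g\colon K_q\wedge S^d\to K_{q+d},\qquad\Big(\sum_iW_i[p_i,x_i]\Big)\wedge v\longmapsto\sum_iW_i[p_i,g(v,x_i)].
\]
For $g=\mathrm{id}$ these are the structure maps, and a homotopy of $g$ induces homotopies of both. By Lemma \ref{lem:homotopy}, therefore, $\alpha_h$ and $\kappa_h$ are based homotopic to the structure maps.

Now define $\delta\colon K_q\wedge S^d\to A_{q+d}$ by
\[
\Big(\sum_iW_i[p_i,x_i]\Big)\wedge v\longmapsto\Big(\sum_iW_i[p_i,c(v-x_i)]\Big)\wedge r(v)
\]
for $v\in N$, and by $\ast$ for $\dist(v,X)\ge1$. These conditions define two closed sets covering $S^d$. On their intersection every $c(v-x_i)$ is $\infty$, so the definitions agree and $\delta$ is continuous. Comparing formulas, both triangles in
\[
\xymatrix@C=4pc{
A_q\wedge S^d\ar[r]^-{a\wedge1}\ar[d]_-{\alpha_h}&K_q\wedge S^d\ar[d]^-{\kappa_h}\ar[dl]_-{\delta}\\
A_{q+d}\ar[r]_-{a}&K_{q+d}
}
\]
commute.

Let $f\colon S^k\to K_q$ represent a stable class. Then $\kappa_h\circ(f\wedge1)=a\circ\delta\circ(f\wedge1)$ represents the same class, so $a$ is surjective on homotopy groups. Let $f\colon S^k\to A_q$ represent a class in the kernel. After suspending we may assume that $af$ is nullhomotopic. Then so is $\alpha_h\circ(f\wedge1)=\delta\circ(af\wedge1)$, and the class is zero. This settles the finite case.

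For $X=B$, Lemma \ref{lem:formal}(c) shows that any map from a compact space to $A_q$ or $K_q$ factors through the corresponding space for a finite skeleton of $B$. So the homotopy groups of both spectra are the colimits of those for the skeleta, and the result follows.
\end{proof}

\subsection{The infinite loop space of $E$}\label{sec:loop}

A $\Gamma$-space is a functor $\MM$ from finite based sets to based spaces with $\MM(\mathbf0^+)=\ast$. Its spectrum consists of the realisations $\MM(S^q)=|\MM(S^q_\ast)|$, where $S^q_\ast=(\Delta^1/\partial\Delta^1)^{\wedge q}$. We use the following classical result.

\begin{theorem}[Segal {\cite[\S1, \S4, App.~A]{Seg74}}, McDuff--Segal \cite{MS}]\label{thm:segal}
Let $\MM$ be a $\Gamma$-space and put $M=\MM(\mathbf1^+)$. Suppose that
\begin{enumerate}
\item[(1)] the projections $\mathbf m^+\to\mathbf1^+$ induce a homotopy equivalence $\MM(\mathbf m^+)\to M^m$ for every $m$;
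\item[(2)] injections of finite based sets induce inclusions of open and closed subspaces.
\end{enumerate}
Then $\MM(S^q)\to\Omega\MM(S^{q+1})$ is a weak equivalence for $q\ge1$, and the canonical $H$-map $\iota\colon M\to\Omega\MM(S^1)$ induces an isomorphism $H_\ast(M;\Z)[(\pi_0M)^{-1}]\cong H_\ast(\Omega\MM(S^1);\Z)$.
\end{theorem}

Condition (2) only serves to make the simplicial spaces involved good in Segal's sense, so that ordinary realisations may be used.

From now on write $C=C_{\CC^\infty}$ and $\St_n=\St_n(\CC^\infty)$, and let
\[
\MM(S)=C(S\wedge B_+).
\]
The next lemma is the eigenspace correspondence of \cite{Harris} and \cite[Prop.~2.4]{GH}, with a disjoint basepoint added.

\begin{lemma}\label{lem:eigen}
There is a homeomorphism
\[
\MM(\mathbf m^+)\cong\coprod_{\underline n=(n_1,\dots,n_m)}\St_n\times_{U(\underline n)}\prod_{i=1}^m\Bcom U(n_i).
\]
In particular $M=\coprod_{n\ge0}M_n$, where $M_n=\Bcom U(n)\sslash U(n)$. The addition on $M$ is induced by direct sum.
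\end{lemma}

\begin{proof}
Regard $U(1)^k$ as the group of characters of $\Z^k$. A point of $C(\mathbf m^+\wedge U(1)^k_+)$ is a family of pairwise orthogonal subspaces $W_{i,\chi}$, almost all zero, indexed by $1\le i\le m$ and $\chi\in U(1)^k$. Let $\Z^k$ act on $W_{i,\chi}$ through $\chi$. Then the spaces $W_i=\bigoplus_\chi W_{i,\chi}$ are pairwise orthogonal and carry unitary representations of $\Z^k$. This defines a map
\begin{equation}\label{eq:eigen}
C(\mathbf m^+\wedge U(1)^k_+)\longrightarrow\coprod_{\underline n}\St_n\times_{U(\underline n)}\prod_{i=1}^m\Hom(\Z^k,U(n_i)).
\end{equation}
It is continuous, because in orthonormal frames of the labels it is given by diagonal matrices with the characters as entries. It is bijective, because a unitary representation of $\Z^k$ is uniquely the orthogonal sum of its weight spaces. With $\CC^j$ in place of $\CC^\infty$ it is a continuous bijection from a compact space to a Hausdorff space. Passing to the colimit, it is a homeomorphism by Lemma \ref{lem:formal}(c).

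The map \eqref{eq:eigen} is natural for homomorphisms between the groups $\Z^k$, and hence simplicial. Maps of finite based sets act on its target by forming direct sums of the $W_i$. Now realise and apply Lemma \ref{lem:formal}(b).
\end{proof}

\begin{proposition}\label{prop:loop}
There are weak equivalences $\Omega^\infty E\simeq\Omega\MM(S^1)\simeq\Z\times\Bcom U\sslash U$. Under them, $\iota$ restricts to the natural map $M_n\to\{n\}\times\Bcom U\sslash U$.
\end{proposition}

\begin{proof}
We read off the hypotheses of Theorem \ref{thm:segal} from Lemma \ref{lem:eigen}. On the summand indexed by $\underline n$, the map in (1) is induced by $\St_n\to\prod_i\St_{n_i}$. This is an equivariant map between total spaces of universal principal $U(\underline n)$-bundles, and so an equivariant homotopy equivalence. An injection of based sets induces the inclusion of those summands for which $n_i=0$ outside its image. This gives (2).

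Identify $\CC^\infty$ with $\Sym\R$. By Lemma \ref{lem:formal}(a) and (b), the inclusions $\Sym\R\subset\Sym\R^q$ give homotopy equivalences
\[
\MM(S^q)\cong C(S^q\wedge B_+)\longrightarrow E(\R^q),\qquad q\ge1.
\]
They commute with the structure maps \eqref{eq:structure}. Hence $\Omega^\infty E\simeq\Omega\MM(S^1)$.

Next, each $M_n$ is simply connected. Indeed, $B$ is a simply connected CW complex, so $B\simeq|Y_\ast|$ for a simplicial set in which $Y_0$ and $Y_1$ are single points. By Lemma \ref{lem:formal}(a) and (b), $M_n\simeq|Z_\ast|$, where $Z_k\subset C((Y_k)_+)$ consists of the configurations of total dimension $n$. Each $Z_k$ is a disjoint union of CW complexes $\St_n/U(\underline n)$, the degeneracies are inclusions of unions of components, and $Z_0=Z_1=BU(n)$. So $|Z_\ast|$ is obtained from $BU(n)$ by attaching cells of dimension at least two.

Thus $\pi_0M=\mathbb N$, generated by the trivial line $\ell\in M_1$, and $\pi_0\Omega\MM(S^1)=\Z$. Let $M_\infty$ be the telescope of the maps $M_n\to M_{n+1}$ which add $\ell$. The maps $\iota|_{M_n}-n\,\iota(\ell)$ are compatible up to homotopy. They define a map from $M_\infty$ to the base component of $\Omega\MM(S^1)$, which is a homology isomorphism by Theorem \ref{thm:segal}. Its source is simply connected. So is its target, being a connected $H$-space with $H_1=0$. The map is therefore a weak equivalence.

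Finally, adding $\ell$ is, up to homotopy, the map of Borel constructions induced by $U(n)\subset U(n+1)$. Since $\Bcom U\sslash U$ is the colimit of these Borel constructions along closed inclusions, it is weakly equivalent to $M_\infty$. Translation by multiples of $\iota(\ell)$ identifies the other components, and gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:main}
There exists a commutative $ku$-algebra $E$ with the following properties.
\begin{enumerate}
\item[(i)] $\Omega^\infty E\simeq \Z\times \Bcom U\sslash U$, with addition and multiplication induced by direct sum and tensor product.
\item[(ii)] The inclusion of line bundles $BU(1)\to\{1\}\times \Bcom U\sslash U$ extends to a stable equivalence of commutative $ku$-algebras $ku\wedge BU(1)_+\to E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $E=K_B$. Proposition \ref{prop:loop} gives the equivalence in (i), and exhibits $\Omega^\infty E$ as the group completion of $M$ under direct sum. For the product, note that $\iota$ is the case $V=\R$ of the maps
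\[
C_{\Sym V}(B_+)\longrightarrow\Omega^VE(V),\qquad\sum_iW_i[x_i]\longmapsto\Big(v\mapsto\sum_iW_i[v,x_i]\Big).
\]
These carry the pairing $\big(\sum W_i[x_i],\sum W'_j[x'_j]\big)\mapsto\sum(W_i\otimes W'_j)[x_ix'_j]$ to the product \eqref{eq:product} of $E$. Under \eqref{eq:eigen} this pairing is the tensor product of representations, because weights multiply under tensor product.

The map $a\colon ku\wedge B_+\to E$ of \eqref{eq:assembly} is a map of commutative $ku$-algebras, and a stable equivalence by Proposition \ref{prop:assembly}. Its restriction to $\Sigma^\infty B_+$ is adjoint to $x\mapsto\iota(\CC[x])$. This is the inclusion of the fibre $B=\Bcom U(1)$ in $M_1$, followed by $\iota$, which proves (ii).
\end{proof}

\begin{remark}
The target of \eqref{eq:eigen} is Lawson's $\Gamma$-space $\mathcal K(\Z^k)$ for the deformation $K$-theory of $\Z^k$ \cite{Law06}. So $\MM$ is isomorphic to the $\Gamma$-space $|\mathcal K(\Z^\ast)|$ which underlies the spectrum constructed in \cite{Gri18}. There the tensor product is made strictly commutative by rigidification, and here by the use of symmetric algebras.
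\end{remark}

\end{document}
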